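\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Condition}[Lemma]{Condition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Xn}{X^{(n)}}

\title{The survival probability in high dimensions\\ from a linear recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad and Holmes proved that the probability $\theta_n$ that a
critical high-dimensional model survives to time $n$ satisfies
$n\theta_n\to 2/(AV)$, where $A$ and $V$ are the constants in the
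asymptotics of its $r$-point functions. They assumed convergence of the
$r$-point functions, a self-repellence property, and a tail bound on the
cluster size. We give a short proof from the first two assumptions alone.
The moments of the population at a single time yield a linear, contracting
inequality for $n\theta_n$, which gives both the order of $\theta_n$ and the
constant. The conditional limit theorem for the population size and the
convergence of finite-dimensional distributions to super-Brownian motion
follow. The results cover spread-out oriented percolation and the
spread-out contact process for $d>4$, and spread-out lattice trees for $d>8$.
\end{abstract}

\section{Introduction and results}
\label{sec-intro}

Two classical theorems describe a critical Galton--Watson process with
offspring variance $\gamma$. By Kolmogorov \cite{Kol}, its $n$th generation
is non-empty with probability asymptotic to $2/(\gamma n)$. By Yaglom
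\cite{Yag}, a non-empty $n$th generation has size approximately $n$ times an
exponential variable of mean $\gamma/2$. The later evolution of the rescaled
population is governed by Feller's branching diffusion \cite{Fel}.

Critical lattice models in high dimensions behave in the same way, although
their particles interact. For these models the lace expansion supplies the
asymptotics of the $r$-point functions, that is, of the moments of the
population. Moments do not detect a population that stays alive while
remaining very small, so a further argument is needed to obtain the survival
probability. Van der Hofstad and Holmes \cite{HH} gave such an argument for a
general class of models. In this paper we give a simpler one, which also needs
one hypothesis fewer.

We work in the setting of \cite{HH}. Under a probability measure $\prob$, let
$A_n\subset\Z^d$ be the finite set of sites occupied at time $n$; in a
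lattice tree these are the sites at tree distance $n$ from the origin. Put
\[
  N_n=|A_n|,\qquad \theta_n=\prob(N_n>0).
\]
Extinction is permanent, so $\theta_n$ is non-increasing. Time may be discrete
or continuous, and in the discrete case non-integer times are rounded down.
Given constants $A,V,v>0$, define
\begin{equation}
  \Xn_t=\frac{1}{VA^2n}\sum_{x\in A_{nt}}\delta_{x/\sqrt{vn}},
  \qquad \mu_n=nVA\,\prob .
\end{equation}
Thus $\Xn_t$ belongs to the space $M_F(\R^d)$ of finite measures on $\R^d$,
which carries the weak topology. We write $\xi(f)=\int f\,d\xi$ and
$\phi_k(x)=\e^{ik\cdot x}$.

The limit object is the canonical measure $\N_0$ of super-Brownian motion, a
$\sigma$-finite measure on continuous $M_F(\R^d)$-valued paths $(X_t)$ that
remain at zero after extinction. We use two standard facts about it (see
\cite[Section II.7]{Per}, or \cite[(2) and (22)]{HP}). First, for $t>0$,
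\begin{equation}
  \label{mass-law}
  \N_0(X_t(1)\in dx)=(2/t)^2\e^{-2x/t}\,dx\qquad\text{on }(0,\infty).
\end{equation}
In particular, $\N_0(X_t(1)>0)=2/t$ and
$\expec_{\N_0}[X_t(1)^{\ell+1}]=(\ell+1)!\,(t/2)^{\ell}$ for integers $\ell\ge0$.
Second, under $\N_0(\,\cdot\mid X_t(1)>0)$ the process $(X_s(1))_{s\ge t}$ is
Feller's diffusion $dZ_s=\sqrt{Z_s}\,dB_s$. By \eqref{mass-law}, it starts from
an exponential variable of mean $t/2$.

Our two assumptions are as follows.

\begin{Condition}[Convergence of the $r$-point functions]
\label{cond-r}
There are constants $A,V,v>0$ such that, for all $r\ge2$ and
$t_1,\dots,t_{r-1}>0$,
\begin{equation}
  \label{rpoint}
  \expec_{\mu_n}\Big[\prod_{j=1}^{r-1}\Xn_{t_j}(\phi_{k_j})\Big]
  \to
  \expec_{\N_0}\Big[\prod_{j=1}^{r-1}X_{t_j}(\phi_{k_j})\Big]
  \qquad\text{as }n\to\infty,
\end{equation}
\textup{(a)} for $k_1=\dots=k_{r-1}=0$; \quad
\textup{(b)} for all $k_1,\dots,k_{r-1}\in\R^d$.
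\end{Condition}

The left side of \eqref{rpoint} is the Fourier transform of the $r$-point
function $\prob(x_j\in A_{nt_j}\text{ for all }j)$, evaluated at
$\vec k/\sqrt{vn}$ and divided by $A(VA^2n)^{r-2}$. Version (a) involves only
the population sizes.

\begin{Condition}[Self-repellence]
\label{cond-s}
There is a constant $C_\theta$ such that, for all integers $0\le m\le n$,
\begin{equation}
  \prob(N_n>0\mid N_m)\le C_\theta N_m\theta_{n-m}\qquad\text{almost surely.}
\end{equation}
\end{Condition}

In \cite{HH} this bound is assumed at every stopping time, and conditionally on
the whole past. That version implies ours by the tower property.

\begin{Theorem}
\label{thm-main}
Assume Conditions \ref{cond-r}(a) and \ref{cond-s}. Then, as $n\to\infty$,
\begin{equation}
  \label{main}
  n\theta_n\to 2/(AV),
\end{equation}
and, for every $t>0$,
\begin{equation}
  \label{main-t}
  \mu_n(\Xn_t(1)>0)\to\N_0(X_t(1)>0)=2/t .
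\end{equation}
Moreover, given $N_{tn}>0$, the process $(N_{sn}/n)_{s\ge t}$ converges in
finite-dimensional distributions to Feller's branching diffusion
$dZ_s=\sqrt{A^2VZ_s}\,dB_s$, with $Z_t$ exponential of mean $A^2Vt/2$.
\end{Theorem}

Under version (b) of Condition \ref{cond-r}, the positions of the particles
converge as well.

\begin{Theorem}
\label{thm-fdd}
Assume Conditions \ref{cond-r}(b) and \ref{cond-s}. Then $(\Xn_t)_{t>0}$ under
$\mu_n$ converges in finite-dimensional distributions to $(X_t)_{t>0}$ under
$\N_0$. That is, for all $t_0,\dots,t_l>0$ and all bounded continuous
$F\colon M_F(\R^d)^l\to\R$,
\begin{equation}
  \label{fdd}
  \expec_{\mu_n}\big[F(\Xn_{t_1},\dots,\Xn_{t_l})\indic{\Xn_{t_0}(1)>0}\big]
  \to
  \expec_{\N_0}\big[F(X_{t_1},\dots,X_{t_l})\indic{X_{t_0}(1)>0}\big].
\end{equation}
\end{Theorem}

These are Theorems 1.4 and 1.5 of \cite{HH} (we refer throughout to the arXiv
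version), without the additional hypothesis
$\prob(|\mathcal C(0)|\ge k)\le C/\sqrt k$ on the total population
$|\mathcal C(0)|=\int_0^\infty N_s\,ds$. When $\sup_s\expec[N_s]<\infty$, that
bound is now a consequence, since Markov's inequality gives
$\prob(|\mathcal C(0)|\ge k)\le\theta_{\sqrt k}+k^{-1/2}\sup_s\expec[N_s]$.

For oriented percolation, \eqref{main} was first proved, with error bounds, by
van der Hofstad, den Hollander and Slade \cite{HHS1,HHS2}, using a lace
expansion for $\theta_n$ itself. Like \cite{HH}, we obtain no error bounds. For
unoriented percolation, sharp one-arm asymptotics have recently been derived
from moment convergence and lower bounds on the mass of the cluster
\cite{BH,CCFK}. We do not use those results.

The proof of \eqref{main} in \cite{HH} has three stages. The first is the bound
$\theta_n\le C/n$, obtained from the cluster tail bound and a stopping time by
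an induction due to Kozma and Nachmias \cite{KN}. The second is a weak
convergence lemma for the population at two times. The third passes to
subsequences, splits $\theta_n$ into three terms, and controls one of them by
identifying a further two-time limit law under a conditioned measure.

We keep two ideas from that proof. One is to apply the method of moments after
size-biasing. This comes from Holmes and Perkins \cite{HP}, and size-biasing
also underlies the proof of Kolmogorov's estimate by Lyons, Pemantle and Peres
\cite{LPP}. The other is to apply self-repellence at a time
$m\approx(1-\delta)n$, on the event that $N_m$ is small. This produces the
truncated mean $\expec[N_m\indic{N_m\le\vep n}]$. In \cite{HH} it is bounded by
$\vep n\theta_m$, which gives a term quadratic in $\theta$ and makes an a priori
bound necessary. The new point is that the truncated mean is determined
asymptotically by the moments, and is of order $\vep^2$ \emph{whatever the size
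of $\theta_m$}. The resulting inequality is linear in $\theta$ with a small
coefficient, and it can be solved directly. The a priori bound, the stopping
time, the subsequences and the two-time limits are then all unnecessary.

We next recall the three examples of \cite{HH}, and include the verification of
Condition \ref{cond-s} given there. In each example $D$ is a spread-out step
distribution on $\Z^d$, as specified in \cite{HH}, whose range parameter $L$ is
sufficiently large.

\paragraph{Oriented percolation, $d>4$.}
The bonds $((x,n),(y,n+1))$ are open independently with the critical
probabilities $p_cD(y-x)$, and $A_n$ consists of the $x$ for which an open path
leads from $(0,0)$ to $(x,n)$. Condition \ref{cond-r}(b) is due to van der
Hofstad and Slade \cite{HSl}. Given the past, each site of $A_m$ is connected to
time $n$ with probability $\theta_{n-m}$. A union bound gives Condition
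\ref{cond-s} with $C_\theta=1$.

\paragraph{The contact process, $d>4$.}
Here $A_n$ is the infected set at time $n$, with $A_0=\{0\}$. An infected site
$x$ recovers at rate $1$ and infects $y$ at the critical rate $\lambda_cD(y-x)$.
Condition \ref{cond-r}(b) is due to van der Hofstad and Sakai \cite{HSa1,HSa2}.
The same union bound, in the graphical representation, gives $C_\theta=1$.

\paragraph{Lattice trees, $d>8$.}
A finite tree $T\ni0$ in $\Z^d$ has probability $W(T)/\rho$, where $W(T)$ is the
product of the critical weights $z_cD(y-x)$ over its bonds, and
$\rho=\sum_{T\ni0}W(T)<\infty$. Condition \ref{cond-r}(b) is due to Holmes
\cite{Hol}. Let $T_m$ be the part of $T$ within tree distance $m$ of $0$.
Suppose that $T_m=\tau$, and let $a$ be a vertex of $\tau$ at depth $m$. Cutting
$T$ at $a$ gives the tree $R\ni a$ of descendants of $a$, and a remaining tree
$T'$ with $T'_m=\tau$. The pair $(T',R)$ determines $T$, and $W(T)=W(T')W(R)$.
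Summing over $T'$ and $R$ without requiring them to avoid each other yields
\[
  \prob(T_m=\tau,\ a\text{ has a descendant at depth }n)
  \le\prob(T_m=\tau)\,\rho\,\theta_{n-m}.
\]
A sum over $a$ gives Condition \ref{cond-s} with $C_\theta=\rho$.

\medskip
Hence the conclusions of Theorems \ref{thm-main} and \ref{thm-fdd} hold for all
three models, which is \cite[Theorem 1.6]{HH}.

Section \ref{sec-sp} contains the whole proof of \eqref{main} and
\eqref{main-t}. In Section \ref{sec-cond} we deduce the remaining statements,
along the lines of \cite{HH,HP}.

\section{Asymptotics of the survival probability}
\label{sec-sp}

Our only tool is the \emph{method of moments}, in the following textbook form
\cite[Sections 29 and 30]{Bil}. Let $\nu_n$ and $\nu$ be finite measures on
$\R^l$, with $\int\e^{a|z|}\,\nu(dz)<\infty$ for some $a>0$. If
$\nu_n(P)\to\nu(P)$ for every polynomial $P$, then $\nu_n(f)\to\nu(f)$ for every
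bounded measurable $f$ that is continuous $\nu$-almost everywhere.

Write $\sigma=A^2V/2$ and $b=A/\sigma=2/(AV)$.

\begin{Lemma}
\label{lem}
Assume Condition \ref{cond-r}(a). For every $\vep>0$, as $m\to\infty$,
\begin{align}
  m\,\prob(N_m>\vep\sigma m)&\to b\,\e^{-\vep},\label{large}\\
  \expec\big[N_m\indic{N_m\le\vep\sigma m}\big]
  &\to A\int_0^\vep z\e^{-z}\,dz\le A\vep^2/2.\label{small}
\end{align}
\end{Lemma}

\begin{proof}
Define a measure $\nu_m$ on $[0,\infty)$ by
$\nu_m(f)=A^{-1}\expec[N_mf(N_m/(\sigma m))]$. Condition \ref{cond-r}(a), with
$r=\ell+2$ and all times equal to $1$, says that
\[
  \int z^\ell\,\nu_m(dz)=\frac{\expec[N_m^{\ell+1}]}{A(\sigma m)^\ell}
  \to(\ell+1)!=\int_0^\infty z^\ell\,z\e^{-z}\,dz,\qquad \ell=0,1,2,\dots.
\]
So the method of moments applies, with limit $z\e^{-z}\,dz$. Taking
$f(z)=b\,z^{-1}\indic{z>\vep}$ gives \eqref{large}, and taking
$f(z)=A\indic{z\le\vep}$ gives \eqref{small}.
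\end{proof}

\begin{proof}[Proof of \eqref{main} and \eqref{main-t}]
Let $u_n=n\theta_n$ for integers $n\ge1$. Since
$\theta_n\ge\prob(N_n>\vep\sigma n)$ for every $\vep>0$, \eqref{large} gives
$\liminf_nu_n\ge b$.

For the upper bound, fix $\delta\in(0,1)$ and choose $\vep>0$ with
$C_\theta A\vep^2\le\delta^2$. Let $m=n-\lceil\delta n\rceil$. We distinguish
whether or not $N_m>\vep\sigma m$, and use Condition \ref{cond-s} in the second
case:
\begin{equation}
  \label{split}
  \theta_n\le\prob(N_m>\vep\sigma m)
  +C_\theta\,\expec\big[N_m\indic{N_m\le\vep\sigma m}\big]\,
  \theta_{\lceil\delta n\rceil}.
\end{equation}
Note that $m/n\to1-\delta$. By Lemma \ref{lem}, there is an $n_0$ such that, for
$n\ge n_0$, we have $m\ge1$, the first term in \eqref{split} is at most
$b/((1-\delta)n)$, and the coefficient of $\theta_{\lceil\delta n\rceil}$ is at
most $\delta^2$. Multiplying by $n$, we obtain
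\begin{equation}
  \label{rec}
  u_n\le\frac{b}{1-\delta}+\delta\,u_{\lceil\delta n\rceil},\qquad n\ge n_0.
\end{equation}
Here $\lceil\delta n\rceil<n$, and $u_n\le n_0$ for $n\le n_0$. By induction,
$u_n\le\max\{n_0,\,b/(1-\delta)^2\}$ for all $n$. Thus $\bar u=\limsup_nu_n$ is
finite, and \eqref{rec} gives $\bar u\le b/(1-\delta)+\delta\bar u$, that is,
$\bar u\le b/(1-\delta)^2$. Letting $\delta\downarrow0$ proves \eqref{main}.

By monotonicity of $\theta$, \eqref{main} also holds along real $n$. Therefore
$\mu_n(\Xn_t(1)>0)=nVA\,\theta_{nt}\to2/t$, which is \eqref{main-t}.
\end{proof}

\section{Conditioning on survival: Proofs of Theorems \ref{thm-main} and
\ref{thm-fdd}}
\label{sec-cond}

Once \eqref{main-t} is known, Condition \ref{cond-r} becomes a statement about
the moments of probability measures. For $t>0$, let
\[
  \Q_{n,t}=\prob(\,\cdot\mid N_{nt}>0),\qquad
  \Q_t=\N_0(\,\cdot\mid X_t(1)>0).
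\]
Let $l\ge1$ and $s_1,\dots,s_l\ge t$. The products below vanish on extinction by
time $t$, so \eqref{rpoint} and \eqref{main-t} give
\begin{equation}
  \label{cond-mom}
  \expec_{\Q_{n,t}}\Big[\prod_{j=1}^l\Xn_{s_j}(\phi_{k_j})\Big]
  =\frac{\expec_{\mu_n}\big[\prod_{j=1}^l\Xn_{s_j}(\phi_{k_j})\big]}
        {\mu_n(\Xn_t(1)>0)}
  \to\expec_{\Q_t}\Big[\prod_{j=1}^lX_{s_j}(\phi_{k_j})\Big].
\end{equation}
This holds for $k_j=0$ under Condition \ref{cond-r}(a), and for all $k_j$ under
Condition \ref{cond-r}(b). Factors may be repeated, and
$\overline{\phi_k}=\phi_{-k}$, so all mixed moments of the real and imaginary
parts converge. Also $|X_s(\phi_k)|\le X_s(1)$, which has an exponential moment
under $\Q_t$ by \eqref{mass-law}. By the method of moments, in each of the two
cases,
\begin{equation}
  \label{cond-law}
  \big(\Xn_{s_j}(\phi_{k_j})\big)_{j\le l}\ \text{under }\Q_{n,t}
  \quad\text{converges in law to}\quad
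  \big(X_{s_j}(\phi_{k_j})\big)_{j\le l}\ \text{under }\Q_t .
\end{equation}

\begin{proof}[Completion of the proof of Theorem \ref{thm-main}]
We have $N_{sn}/n=A^2V\Xn_s(1)$. Under $\Q_t$, the process
$(A^2VX_s(1))_{s\ge t}$ is the diffusion in the statement. The claim is
therefore \eqref{cond-law} with all $k_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fdd}]
This step is due to Holmes and Perkins \cite[Proposition 2.4]{HP}; we include a
proof for completeness. Let $t=\min\{t_0,\dots,t_l\}$.

We first show that each $\Xn_{t_j}$ is tight under $\Q_{n,t}$. By
\eqref{cond-mom} with one factor and L\'evy's continuity theorem, its mean
measures converge weakly. Given $\eta>0$, we can thus choose $M<\infty$ and
compact sets $K_i\subset\R^d$ such that, for all large $n$, the mean measure has
total mass at most $\eta M$ and gives mass at most $\eta4^{-i}$ to $K_i^c$, for
every $i\ge1$. By Markov's inequality, $\Xn_{t_j}$ lies with probability at
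least $1-2\eta$ in the relatively compact set
$\{\xi\colon \xi(1)\le M,\ \xi(K_i^c)\le2^{-i}\text{ for all }i\ge1\}$.

The continuous maps $\xi\mapsto\xi(\phi_k)$, with $k$ rational, separate the
points of the Polish space $M_F(\R^d)$, and so generate its Borel
$\sigma$-field. Hence \eqref{cond-law} identifies every limit point, and
$(\Xn_{t_0},\dots,\Xn_{t_l})$ under $\Q_{n,t}$ converges in law to
$(X_{t_0},\dots,X_{t_l})$ under $\Q_t$.

Finally, the set $G=\{(\xi_0,\dots,\xi_l)\colon\xi_0(1)>0\}$ is open, and by
\eqref{main-t} its probability converges to $t/t_0$, which is its probability
under the limit law. By linearity we may assume that $0\le F\le1$. The functions
$F\mathbf 1_G$ and $(1-F)\mathbf 1_G$ are lower semicontinuous, so for each of
them the lower limit of the expectations is at least the expectation under
$\Q_t$. The sum of the two expectations converges to its value under $\Q_t$, and
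hence so does each one. Multiplying by $\mu_n(\Xn_t(1)>0)\to2/t$ gives
\eqref{fdd}.
\end{proof}

\end{document}
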